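\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Extremal Configurations of the Displacement Model]{A Sharp Uniqueness Threshold for the Discrete Displacement Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nichols and Stolz proved that a periodic arrangement of corner clusters attains both spectral edges of the discrete displacement model with a sign-definite single-site potential. They conjectured that in dimension $d\ge2$ it is the only periodic minimizer. We prove this for all non-negative potentials whose support fills at most $2/3$ of the cell in each direction. We also show that in every dimension it fails if $2/3$ is replaced by any larger number. For symmetric potentials of arbitrary sign and size, the cluster arrangement is always extremal, and it is the only periodic extremizer for all but finitely many coupling constants.
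\end{abstract}

\maketitle

\section{Introduction}

In the random displacement model every cell of a lattice carries one copy of a single-site potential, placed at a random position. The operator is not monotone in these positions, so even the edges of its spectrum are hard to locate. For the continuum model with a reflection symmetric potential, Baker, Loss and Stolz \cite{BLS1} showed that the bottom of the spectrum is attained when the potentials form clusters of $2^d$ at the corners of the cells. In \cite{BLS2} they proved that for $d\ge2$ this is the only periodic minimizer, provided that the support fills less than half of the cell in each direction and a degenerate case is excluded. This uniqueness enters the proofs of Lifshitz tails in \cite{KN} and of localization in \cite{KLNS}.

Nichols and Stolz \cite{NS} introduced the lattice version of the model. They proved that the clusters attain both spectral edges, assuming for $d\ge2$ that the potential has a fixed sign. They left open whether this assumption is needed, and they stated the uniqueness of the periodic minimizer as \cite[Conjecture 6.1]{NS}. The continuum proof rests on unique continuation, which fails on $\Z^d$. Substitutes have since been developed for the Anderson--Bernoulli model, see \cite{DS,LLZ}, but they only count the sites at which a solution is not small. We know of no earlier result on the conjecture.

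We show that the answer depends on the size of the support. For non-negative potentials the critical ratio of support to cell is exactly $2/3$, in every dimension. In particular, uniqueness holds well beyond the range $1/2$ treated in \cite{BLS2}, but the conjecture is false in general. We also remove the sign condition from the extremality theorem of \cite{NS}, and prove uniqueness for every symmetric potential outside a finite set of coupling constants.

We take from \cite{BLS2,NS} the reduction to the ground state of one cell, and from \cite{NS} the idea of shifting this ground state. Our main replacement for unique continuation is a reflection inequality, a variant of the method of moving planes \cite{GNN}.

Section~\ref{sec:results} states the results. Section~\ref{sec:matching} proves extremality and reduces uniqueness to a question about boundary values. Sections~\ref{sec:unique} and \ref{sec:nonunique} treat the two sides of the threshold, and Section~\ref{sec:general} deals with potentials of arbitrary sign. Section~\ref{sec:remarks} lists the cases that remain open.

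\section{Model and Results}\label{sec:results}

\subsection{Basics}

We use the notation of \cite{NS}. Let $\Lambda=\prod_{i=1}^d[1,M_i]$ and $B=\prod_{i=1}^d[1,b_i]$ be boxes in $\Z^d$, with $D_i:=M_i-b_i\ge0$. Throughout, $q:\Z^d\to\R$ is supported in $B$ and is \emph{symmetric}, that is, invariant under each reflection $x_i\mapsto b_i+1-x_i$. Put $q_a=q(\cdot-a)$ and $\Delta=\prod_i[0,D_i]$. A configuration $\omega\in\Delta^{\Z^d}$ defines the operator
\[
h_\omega=h_0+\sum_{k\in\Z^d}q_{kM+\omega_k},\qquad (h_0f)(x)=-\sum_{y\sim x}f(y),
\]
on $\ell^2(\Z^d)$, where $kM=(k_iM_i)_i$. Let $E_{min}=\inf_\omega\min\sigma(h_\omega)$. We call $\omega$ a \emph{minimizer} if $\min\sigma(h_\omega)=E_{min}$, and define \emph{maximizers} in the same way at the top of the spectrum. Conjugation with $(-1)^{x_1+\dots+x_d}$ shows that the maximizers for $q$ are the minimizers for $-q$. The cluster configuration $\omega^*$ is given by $(\omega_k^*)_i=0$ for even $k_i$ and $(\omega^*_k)_i=D_i$ for odd $k_i$.

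On any graph we write $(\cL f)(x)=\sum_{y\sim x}(f(x)-f(y))$. Thus $\cL=h_0+2d$ on $\Z^d$, and $\cL_\Lambda-2d$ is the Neumann Laplacian of \cite{NS}. Let $E_0(a)$ be the lowest eigenvalue of $\cL_\Lambda-2d+q_a$.

\subsection{Extremal Configurations}

Our first result contains Theorems 2.1 and 2.2 of \cite{NS} and needs none of their additional hypotheses.

\begin{theorem}\label{thm:extremal}
Let $d\ge1$ and let $q$ be symmetric.

(a) On each line in $\Delta$ parallel to a coordinate axis, $E_0$ either decreases strictly from the middle towards both ends, or is identically $-2d$.

(b) The configuration $\omega^*$ is a minimizer and a maximizer.
\end{theorem}

As in \cite[Corollary 2.4]{NS}, it follows that $h_{\omega^*}$ determines both edges of the almost sure spectrum when the $\omega_k$ are i.i.d.\ and every corner of $\Delta$ has positive probability.

\subsection{The Uniqueness Threshold}

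In all remaining results we assume that $d\ge2$ and $D_i\ge1$ for all $i$. This excludes disguised one-dimensional models, which have many minimizers by \cite[Theorem 2.5]{NS}. Uniqueness always means uniqueness up to translation.

\begin{theorem}\label{thm:main}
(a) Let $q\ge0$, $q\ne0$, and $b_i\le\frac23M_i$ for all $i$. Then $\omega^*$ is the unique periodic minimizer.

(b) For every $d\ge2$ and every $\theta_0\in(\frac23,1)$ there are boxes with $b_i\le\theta_0M_i$ for all $i$, and a symmetric $q\ge0$, $q\neq0$, for which there are infinitely many periodic minimizers, no two of them translates of each other.
\end{theorem}

For non-positive potentials we can often go beyond $2/3$, but we need a condition on the shape of the boxes. Let $G_i=\sum_{j\ne i}D_j$.

\begin{theorem}\label{thm:negative}
Let $q\le0$, $q\ne0$. Suppose that for each $i$ we have $M_i\le2G_i+1$ or $b_i\le2\min\{D_i,G_i\}$. Then $\omega^*$ is the unique periodic minimizer.
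\end{theorem}

For cubes of sides $M$ and $b$ this covers $b/M\le\max\{\frac23,1-\frac1{2d-2}\}$. Since $b_i\le\frac23M_i$ means $b_i\le2D_i$, applying the two theorems to $\pm q$ gives the following.

\begin{corollary}\label{cor:both}
Let $q\ne0$ be sign-definite and $b_i\le\frac23M_i$ for all $i$. Then $\omega^*$ is the unique periodic configuration that is both a minimizer and a maximizer. If no side of $\Lambda$ is longer than the sum of the others, for instance if $\Lambda$ is a cube, then it is the unique periodic minimizer and also the unique periodic maximizer.
\end{corollary}

\subsection{Potentials of Arbitrary Sign}

The next theorem restricts neither the sign of $q$ nor the size of its support. It shows that non-uniqueness always requires a finely tuned coupling constant.

\begin{theorem}\label{thm:generic}
Let $q\ne0$ be symmetric. For all but finitely many $\lambda\in\R$, $\omega^*$ is the unique periodic minimizer and the unique periodic maximizer for the potential $\lambda q$.
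\end{theorem}

Finally, the direct lattice analogues of the strict monotonicity theorem of \cite{BLS1} and of the uniqueness theorem of \cite{BLS2} are false. Part (a) below answers the first question in \cite[Section 6]{NS}.

\begin{proposition}\label{prop:sign}
Let $d\ge2$.

(a) There are boxes and a symmetric $q$ for which $E_0\not\equiv-2d$, but $E_0$ is constant on an edge of $\Delta$ having at least three points.

(b) There are boxes with all ratios $b_i/M_i$ arbitrarily small, and a symmetric $q$ with $E_{min}\ne-2d$, for which the periodic minimizer is not unique.
\end{proposition}

\section{Extremality and Matching of Ground States}\label{sec:matching}

When one direction is singled out, we drop its index from $M,b,D$. We then write $u_1,\dots,u_M$ for the layers of a function $u$ on $\Lambda$, and $\Lambda'$, $B'$, $\cL'$ for the cross-sections of $\Lambda$ and $B$ and the Laplacian of $\Lambda'$. We use freely that on a finite connected graph the ground state is simple and is the only positive eigenfunction.

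\subsection{Proof of Theorem~\ref{thm:extremal}}

Consider a line in direction $1$ and a point $a$ on it with $0<a_1<D$. Let $u>0$ be the ground state for $q_a$, and let $Q_{a'}$ be the quadratic form of $\cL_\Lambda-2d+q_{a'}-E_0(a)$. The potential vanishes on the first and last layers. Hence the shifted functions $u^-=(u_2,\dots,u_M,u_M)$ and $u^+=(u_1,u_1,\dots,u_{M-1})$ satisfy
\begin{equation}\label{eq:shift}
Q_{a-e_1}(u^-)+Q_{a+e_1}(u^+)=-\|u_2-u_1\|^2-\|u_M-u_{M-1}\|^2 .
\end{equation}
If the right side is negative at every interior point of the line, then $\min_\pm E_0(a\pm e_1)<E_0(a)$ at every such point. Since $E_0$ is symmetric about the middle of the line, induction from the middle gives strict decrease.

Otherwise $u_1=u_2$ and $u_{M-1}=u_M$ for some $a$. Then $u_1$ and $u_M$ are positive eigenfunctions of $\cL'$ with eigenvalue $E_0(a)+2d$. So they are constant and $E_0(a)=-2d$. The equation now gives $u_1=\dots=u_{a_1+1}$ and $u_{a_1+b}=\dots=u_M$. Removing constant layers at one end and adding them at the other produces a positive eigenfunction with eigenvalue $-2d$ at every point of the line. This proves (a).

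By (a), $E_0$ takes its minimum at the corners, where it equals $E_0(0)$. Deleting the bonds between cells gives $h_\omega\ge E_0(0)$ for all $\omega$. Repeated reflection of the ground state for $a=0$ gives a periodic solution of $h_{\omega^*}\psi=E_0(0)\psi$. Thus $\omega^*$ is a minimizer and $E_{min}=E_0(0)$. The same holds for $-q$, which proves (b). \qed

\subsection{Matching Conditions}

From now on $E=E_{min}+2d$, and $u>0$ is the ground state for $a=0$:
\[
(\cL_\Lambda+q-E)u=0 .
\]
If $q\ne0$ is sign-definite, then $E$ is non-zero and has the sign of $q$. Let $N_i$ and $F_i$ be the restrictions of $u$ to the near face $x_i=1$ and to the far face $x_i=M_i$, regarded as functions of the other variables. For $S\subset\{1,\dots,d\}$, let $R_S$ be the reflection $x_j\mapsto M_j+1-x_j$ in all variables $j\in S$. Consider the two conditions
\begin{itemize}
\item[(M1)] $f=\rho R_Sg$ for some $i$, some $f,g\in\{N_i,F_i\}$, some $\rho>0$ and some non-empty $S$ with $i\notin S$;
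\item[(M2)] $N_i=\rho F_i$ for some $i$ and some $\rho>0$.
\end{itemize}

\begin{lemma}\label{lem:match}
(a) If $E\neq0$ and both (M1) and (M2) fail, then $\omega^*$ is the unique periodic minimizer.

(b) If $N_1=R_{\{2\}}N_1$, then there are infinitely many periodic minimizers, no two of them translates of each other.
\end{lemma}

\begin{proof}
(a) We argue as in \cite[Lemma 4.2]{NS}. Let $\omega$ be a periodic minimizer and $\psi>0$ its periodic ground state. On a period torus the form of $h_\omega-E_{min}$ vanishes at $\psi$. It is a sum of non-negative forms, one for each cell and one for each bond between cells, so all of these vanish. By Theorem~\ref{thm:extremal}(a) and $E\ne0$, only the corners minimize $E_0$. Hence each $\omega_k$ is a corner, and on the cell $k$ the function $\psi$ is a multiple of $R_{S_k}u$, where $S_k=\{j:(\omega_k)_j=D_j\}$. Moreover, $\psi$ takes equal values at the two ends of each bond between cells.

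Let $S$ be the symmetric difference of $S_k$ and $S_{k+e_i}$. If $S$ contains an index other than $i$, then (M1) holds. If $S=\emptyset$, then (M2) holds. So $S=\{i\}$ for all $k$ and $i$, and $\omega$ is a translate of $\omega^*$.

(b) Cut $\omega^*$ and its ground state into the slabs $k_1\in\{2m,2m+1\}$, $m\in\Z$. These meet along near faces. By assumption, shifting a slab by one cell in direction $2$ does not change the values on those faces. So we may shift any set of slabs and keep a bounded solution at energy $E_{min}$. Shifting every $p$-th slab, for $p=2,3,\dots$, gives the required minimizers.
\end{proof}

\subsection{Two Tools}

Define polynomials by $P_{-1}=P_0=1$ and $P_{n+1}(z)=(2+z)P_n(z)-P_{n-1}(z)$. Then $P_n(0)=1$ and
\begin{equation}\label{eq:P}
P_n(2\cos k-2)=\frac{\cos(n+\frac12)k}{\cos\frac k2},\qquad P_n(z)=\prod_{l=1}^n(z+\nu_{n,l}),
\end{equation}
where $\nu_{n,l}=2-2\cos\frac{(2l-1)\pi}{2n+1}$. In any direction the last $D$ layers carry no potential, so
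\begin{equation}\label{eq:free}
u_{M-n}=P_n(\cL'-E)F,\qquad 0\le n\le D .
\end{equation}
Summing over the layer shows that $P_n(-E)>0$ for $n\le D$. If $E>0$, it follows from $P_1(-E)=1-E$ and \eqref{eq:P} that
\begin{equation}\label{eq:k}
E=2-2\cos k\quad\text{with}\quad 0<k<\frac{\pi}{2D_i+1}\quad\text{for all }i .
\end{equation}

The second tool is a maximum principle. Let $X$ be a finite box, at least one of whose sides is bounded by a reflection hyperplane of the lattice. Sites on such a hyperplane do not belong to $X$. Let $\cL^-$ be the Laplacian acting on functions on $X$ that are continued as odd functions across these hyperplanes. The remaining sides carry Neumann conditions.

\begin{lemma}\label{lem:max}
Suppose that $(\cL+V)\varphi=0$ on $X$, where $\varphi$ is positive on $X$ and at its neighbors across the hyperplanes. Then $\cL^-+V$ is invertible, and all entries of its inverse are positive.
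\end{lemma}

\begin{proof}
Odd continuation replaces the positive values of $\varphi$ outside $X$ by non-positive ones. Thus $(\cL^-+V)\varphi$ is non-negative and non-zero. Pairing it with the ground state of $\cL^-+V$ shows that this matrix is positive definite. It is irreducible with non-positive off-diagonal entries, so its inverse has positive entries.
\end{proof}

\section{Uniqueness for Sign-definite Potentials}\label{sec:unique}

We use the half-integer coordinates $\xi_i=x_i-\frac12$. In a given direction the cell is then $0<\xi<M$, and $B$ is $0<\xi<b$, with center $c=b/2$. We extend $u$ and $q$ from $\Lambda$ to even, $2M$-periodic functions of $\xi$. This preserves the equation. We write $u(\xi)$ for the layer at $\xi$, and put
\[
\widehat u=\sum_{0<\xi<M}u(\xi)\cos\frac{\pi\xi}M .
\]

\subsection{The Reflection Inequality}

\begin{lemma}\label{lem:reflect}
Let $q\ge0$, $q\neq0$, and consider a direction in which $b\le2D$. Then, pointwise in the other variables,
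\begin{equation}\label{eq:w}
w(r):=u(c+r)-u(c-r)>0\qquad\text{for }0<r<M,\ c+r\in\Z+\tfrac12,
\end{equation}
and $\widehat u<0$. For $q\le0$, $q\ne0$, both inequalities are reversed.
\end{lemma}

\begin{proof}
Write $q^\pm(r)=q(c\pm r)$ and $u^\pm(r)=u(c\pm r)$. The function $w$ is odd about $r=0$ and $r=M$, and
\begin{equation}\label{eq:weq}
(\cL^-+q^+-E)w=(q^--q^+)u^-\qquad\text{on }0<r<M .
\end{equation}
For $r<c$ we have $q^-=q^+$ by symmetry. For $c<r<M$ we have $b<c+r<2M-b$, because $3b\le2M$. So $q^+(r)=0$ there, while $q^-$ runs through a full copy of $q$. Hence the right side of \eqref{eq:weq} is non-zero and has the sign of $q$. Lemma~\ref{lem:max} with $\varphi=u^+$ gives the sign of $w$. Finally, since $u$ is even,
\begin{equation}\label{eq:hat}
\sum_{0<r<M}w(r)\sin\frac{\pi r}M=-2\sin\frac{\pi c}M\;\widehat u .
\end{equation}
This gives the sign of $\widehat u$.
\end{proof}

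For $q\le0$ the sign of $\widehat u$ needs no assumption on the support.

\begin{lemma}\label{lem:cone}
If $q\le0$ and $q\ne0$, then $\widehat u>0$ in every direction.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the cone of functions $f\ge0$ on $B$ with $f(c-r)\ge f(c+r)$ for $0<r<c$. In the variable $\xi$ it is generated by $\delta_{c-s}$ and $\delta_{c-s}+\delta_{c+s}$, $0\le s<c$. We claim that $1_Be^{-t\cL_\Lambda}$ preserves $\mathcal C$. The semigroup is a product over the coordinates, so we may work in one dimension.

Let $p_t$ be the heat kernel of the cycle $\Z/2M\Z$. Fix $r$, and put $Q(s)=p_t(s-r)-p_t(s+r)$. This function is odd and $2M$-periodic, and it is non-negative on $[0,M]$ by the parabolic maximum principle. For initial data $\delta_{c-s}$, the solution at $c-r$ minus the solution at $c+r$ is $Q(s)+Q(b-s)\ge0$. For $\delta_{c-s}+\delta_{c+s}$ it is $Q(b-s)+Q(b+s)$, which is non-negative if $s\le D$. If $s>D$ it equals $y(D)$, where
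\[
y(n)=Q(M-s-n)-Q(M-s+n),\qquad 0\le n\le\lceil s\rceil .
\]
The function $y$ solves the heat equation and vanishes at $n=0$. It is non-negative at $n=\lceil s\rceil$, where the two arguments of $Q$ lie in $[0,M]$ and $[M,2M]$. It is non-negative at $t=0$, because $r<M-s$. Hence $y\ge0$, which proves the claim.

Since $E<0$, the operator $|q|(\cL_\Lambda-E)^{-1}$ preserves $\mathcal C$ as well. Its Perron vector $f=|q|u$ is a multiple of the limit of its iterates applied to $|q|$. Thus $f\in\mathcal C$. Both kinds of generators have positive pairing with $\cos(\pi\xi/M)$, since $c<M/2$. So $\widehat f\ge0$ and $\widehat f\ne0$, and therefore $\widehat u=(\cL'+2-2\cos\frac\pi M-E)^{-1}\widehat f>0$.
\end{proof}

Under the hypotheses of Theorem~\ref{thm:main}(a) or Theorem~\ref{thm:negative}, these lemmas exclude (M1). Indeed, for $j\in S$ the pairings of $N_i$ and $F_i$ with $\cos(\pi\xi_j/M_j)$ have the same strict sign, and $R_S$ reverses it. It remains to exclude (M2).

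\subsection{Consequences of Proportional Faces}

Assume in the rest of this section that $N_1=\rho F_1$. Symbols without an index refer to direction $1$.

The function $u(\xi)-\rho u(M-\xi)$ vanishes on the layers $\xi=\pm\frac12$, and it solves the free equation at all sites with $x'\notin B'$. Solving layer by layer, we obtain
\begin{equation}\label{eq:cone}
u(\xi,x')=\rho\,u(M-\xi,x')\qquad\text{for }|\xi|\le\operatorname{dist}_1(x',B')+\tfrac12 .
\end{equation}
The $\ell^1$-distance here equals $G_1$ at the far corner of $\Lambda'$, and it is at least $D_2$ when $x_2=M_2$.

\begin{lemma}\label{lem:short}
If $q\ne0$ is sign-definite and $b\le2D$, then $b>2G_1$.
\end{lemma}

\begin{proof}
Let $r_0=\frac12$ for even $b$ and $r_0=1$ for odd $b$. If $b\le2G_1$, then $c+r_0\le G_1+\frac12$. So \eqref{eq:cone} gives $w(r_0)=-\rho\,w(M-r_0)$ at the far corner of $\Lambda'$. This contradicts Lemma~\ref{lem:reflect}.
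\end{proof}

Next, extend $u|_\Lambda$ in a different way, to the function $U$ on $\Z\times\Lambda'$ with $U(\xi)=\rho\,U(\xi+M)$. Because $N=\rho F$, it solves the equation whose potential is the $M$-periodic continuation of $q|_\Lambda$. That potential is symmetric about $m_0=-D/2$ and about $m_1=M-D/2$. Hence
\[
Y(\xi)=U(\xi)-U(2m_0-\xi)
\]
is another solution. It is odd about $m_0$, and
\[
Y(\xi)+Y(2m_1-\xi)=(1-\rho^2)\bigl(U(\xi)+U(2m_1-\xi)\bigr).
\]
Therefore, with odd continuation at $m_0$ and $m_1$,
\begin{equation}\label{eq:Y}
(\cL^-+q-E)Y=(1-\rho^2)g\qquad\text{on }m_0<\xi<m_1 .
\end{equation}
Here $q$ stands for the single copy of the potential in $0<\xi<b$. The function $g$ is supported on the last layer, where it equals $U(m_1)$ or $U(m_1-\frac12)+U(m_1+\frac12)$, according to the parity of $D$. Also $Y(\frac12)=N-\rho u_b$, so \eqref{eq:free} gives
\begin{equation}\label{eq:Yfirst}
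Y(\tfrac12)=\bigl(1-P_D(\cL'-E)\bigr)N .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
The case $b\le2\min\{D,G_1\}$ contradicts Lemma~\ref{lem:short}. If $M\le2G_1+1$, then at the far corner \eqref{eq:cone} applies to both $\xi$ and $M-\xi$ for some $\xi$. So $\rho=1$. By \eqref{eq:Y} and Lemma~\ref{lem:max}, $Y=0$ on the slab. Summing \eqref{eq:Yfirst} over $\Lambda'$ gives $P_D(-E)=1$, which is impossible for $E<0$. Thus (M2) fails, and Lemma~\ref{lem:match}(a) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}

Now $q\ge0$ and $b_i\le2D_i$ for all $i$. Again we derive a contradiction from $N=\rho F$. Let $k$ be as in \eqref{eq:k}, and put $m=D_2$ and $s=D/m$. Lemma~\ref{lem:short} gives $m<c\le D$. Lemma~\ref{lem:reflect} gives $N\le u_b$. Summing this over $\Lambda'$, we find
\begin{equation}\label{eq:rho}
\rho\le P_D(-E)<\cos kD<1 .
\end{equation}

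\emph{Step 1: an upper bound for $\rho$.} By \eqref{eq:Y} and Lemma~\ref{lem:max}, $Y>0$ on the slab $m_0<\xi<m_1$. Form the differences \eqref{eq:w} of $Y$ and $g$ \emph{in direction $2$}, and call them $w_Y$ and $w_g$. With odd continuation in both directions, and with $\pm$ referring to direction $2$, we have as in \eqref{eq:weq}
\[
(\cL^-+q^+-E)w_Y=(q^--q^+)Y^-+(1-\rho^2)w_g .
\]
Since $g$ is a positive combination of layers of $u$, Lemma~\ref{lem:reflect} shows that the right side is non-negative and non-zero. Lemma~\ref{lem:max} with $\varphi=U^+$ gives $w_Y>0$.

By \eqref{eq:hat}, both $Y(\frac12)$ and $N$ therefore have negative pairing with $\cos(\pi\xi_2/M_2)$. This is an eigenfunction of $\cL'$ with eigenvalue $\mu=2-2\cos(\pi/M_2)$. By \eqref{eq:Yfirst}, $P_D(\mu-E)<1$, which forces $E>\mu$. Thus $k>\pi/M_2\ge\pi/(3m)$. Together with \eqref{eq:k} and \eqref{eq:rho} this yields
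\begin{equation}\label{eq:upper}
1<s<\tfrac32,\qquad \rho<\cos\frac{\pi s}3 .
\end{equation}

\emph{Step 2: monotonicity near the far face.} For $n\in\Z$ let $v(n)=u(n+\frac12)-u(n-\frac12)$. Since $M-c\ge b$, we have $(\cL-E)v=0$ for $M-c<n<M$, and $v(M)=0$. The inequality $w(M-r_0)>0$ of Lemma~\ref{lem:reflect} says that $v(M-c)>0$ if $b$ is even, and that $v(M-c-\frac12)+v(M-c+\frac12)>0$ if $b$ is odd. Hence $(\cL^--E)v\ge0$ on $M-c<n<M$. By \eqref{eq:k} we may apply Lemma~\ref{lem:max} with $\varphi=\cos k(M-n)$, so $v\ge0$ there.

Let $t(\xi)$ be the sum of $u(\xi,x')$ over all $x'\in\Lambda'$ with $x_2=M_2$. From $v\geq0$, $m<c$ and \eqref{eq:cone} we conclude that
\begin{equation}\label{eq:t}
t(\xi)=\rho\,t(M-\xi)\ \text{ and $t$ is non-increasing, for }\tfrac12\le\xi\le m+\tfrac12 .
\end{equation}

\emph{Step 3: a lower bound for $\rho$.} Let $\tilde t$ be defined like $t$, but with $x_2=b_2$. Let $\cL_1$ be the Laplacian in $\xi$. Equation \eqref{eq:free} in direction $2$ gives $P_m(\cL_1-E)t=\tilde t$. By \eqref{eq:k} there is $\kappa>0$ with $2\cosh\kappa-2=\nu_{m,1}-E$, and \eqref{eq:P} gives
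\[
(\cL_1+2\cosh\kappa-2)\,t=\prod_{l=2}^m(\cL_1+\nu_{m,l}-E)^{-1}\,\tilde t .
\]
The resolvents preserve positivity, also when they act on functions that are odd about $c$ and $c+M$. Both $\tilde t$ and $\tilde t(c+r)-\tilde t(c-r)$, $0<r<M$, are positive. Hence the inequality
\begin{equation}\label{eq:super}
f(\cdot+1)+f(\cdot-1)\le2\cosh\kappa\;f
\end{equation}
holds for $f=t$ everywhere, and for $f(r)=t(c+r)-t(c-r)$ on $0<r<M$.

Put $t_*=t(m+\frac12)$, and compare $t$ with
\[
\bar t(\xi)=t_*\,\frac{\cosh\kappa(\xi-m)}{\cosh\frac\kappa2},
\]
which satisfies \eqref{eq:super} with equality. By \eqref{eq:t}, $\bar t-t$ is non-positive at $m-\frac12$ and zero at $m+\frac12$. By \eqref{eq:super} and induction, it is non-decreasing for $\xi\ge m-\frac12$. Since $c-r_0\ge m-\frac12$, the odd function $(\bar t-t)(c+r)-(\bar t-t)(c-r)$ is non-negative at the smallest positive value $r=r_0$. A second induction with \eqref{eq:super} shows that it is non-negative for $0<r<M$. That is,
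\begin{equation}\label{eq:odd}
t(c+r)-t(c-r)\le\frac{2t_*}{\cosh\frac\kappa2}\,\sinh\kappa r\,\sinh\kappa(c-m).
\end{equation}

We use $r=c+\xi$, with $\xi=D/2$ if $D$ is odd and with the two values $\xi=(D\pm1)/2$ if $D$ is even. These values lie in $[\frac12,m+\frac12]$, so by \eqref{eq:t} the left side of \eqref{eq:odd} is $\rho^{-1}t(D-\xi)-t(\xi)$. Its average over the chosen values is at least $(\rho^{-1}-1)t_*$. Therefore
\[
\rho^{-1}\le1+2\sinh\frac{\kappa M}2\,\sinh\kappa(c-m).
\]
Moreover,
\[
\kappa^2\le2\cos k-2\cos\frac\pi{2m+1}\le\frac{\pi^2}{4m^2}-k^2\le\frac{5\pi^2}{36m^2},
\]
so $\kappa m\le\beta:=1.171$. With $M\le3D$ and $c\le D$ we arrive at
\begin{equation}\label{eq:lower}
\rho^{-1}\le\Psi(s):=1+2\sinh\frac{3\beta s}2\,\sinh\beta(s-1).
\end{equation}

\emph{Step 4: the two bounds are incompatible.} The function $\Psi$ is convex on $[1,\frac32]$. Its values at $1$, $1.2$, $1.3$, $1.5$ are $1$, $2.91\ldots$, $4.48\ldots$, $9.59\ldots$, which are at most $1$, $3$, $4.5$, $9.7$. With $\sigma=\frac32-s$, it follows that on the three intervals between these points $\Psi$ is bounded by
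\[
6-10\sigma,\qquad 7.5-15\sigma,\qquad 9.7-26\sigma ,
\]
respectively. In each case $\sigma\Psi(s)\le\frac{15}{16}$. Since $\cos(\pi s/3)\le\pi\sigma/3$, the bounds \eqref{eq:upper} and \eqref{eq:lower} give $1<\frac\pi3\cdot\frac{15}{16}$, which is false. Thus (M2) fails, and Lemma~\ref{lem:match}(a) completes the proof. \qed

\section{Non-uniqueness Beyond the Threshold}\label{sec:nonunique}

By Lemma~\ref{lem:match}(b), we need a potential for which all Fourier coefficients of $N_1$ that are odd in $x_2$ vanish. The difficulty lies in the lowest of them. We place two equal small obstacles at heights $x_2=1$ and $x_2=b_2\approx\theta M_2$. If they are strong, the one at the wall has only about half the capacity of the other. Their joint contribution is then proportional to $\frac12+\cos\pi\theta$, which is negative exactly for $\theta>\frac23$. If they are weak, it is positive. This lets us cancel the slowly decaying modes. The others are cancelled by a much smaller potential close to the face.

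\subsection{The Cross-section}

Fix an irrational $\theta\in(\frac23,\theta_0)$. Let $n$ tend to infinity through primes. Take $M_2=n$ and distinct primes $M_3,\dots,M_d$ with $M_i/n\to d$. For $i\ge2$ take even numbers $b_i=2c_i$ with $b_i/M_i\to\theta$. The eigenfunctions of $\cL'$ on $\Lambda'=\prod_{i\ge2}[1,M_i]$ are
\[
\phi_j=\prod_{i\ge2}\cos\frac{\pi j_i\xi_i}{M_i},\qquad 0\le j_i<M_i .
\]
Write the eigenvalues as $2\cosh\kappa_j-2$ with $\kappa_j\ge0$.

The $\kappa_j$ are distinct whenever the $M_i$ are distinct primes $\ge7$. Indeed, if $\kappa_j=\kappa_{j'}$, then the numbers $\cos(\pi j_i/M_i)-\cos(\pi j_i'/M_i)$ sum to zero. They lie in cyclotomic fields of pairwise coprime orders, so each of them is rational. This is a rational linear relation among at most five $M_i$-th roots of unity. Such a relation is trivial, and hence $j_i=j_i'$.

The average of $\phi_j$ over the reflections of $B'$ is $\gamma_j\psi_j$, where
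\[
\gamma_j=\prod_{i\ge2}\cos\frac{\pi j_ic_i}{M_i},\qquad \psi_j=\prod_{i\ge2}\cos\frac{\pi j_i(\xi_i-c_i)}{M_i}.
\]
Here $\gamma_j\ne0$, because $M_i$ is odd and $c_i$ is an integer. If some $j_i\ge2$, then $\psi_j$ takes both signs on $B'$. To see this, let $\xi_i-c_i$ run through $\frac12,\frac32,\dots,c_i-\frac12$. The argument of the cosine starts below $\pi/2$, ends above $\pi/2$, and moves in steps smaller than $\pi$.

Let $\mathcal J$ be the set of $j$ with $j_2$ odd. For fixed $j$ we have $n\kappa_j\to k_j$, where $k_j^2=\pi^2(j_2^2+d^{-2}\sum_{i\ge3}j_i^2)$. Split $\mathcal J$ into the slow modes $\mathcal S=\{j\in\mathcal J:k_j^2<\pi^3\}$ and the fast modes $\mathcal F=\mathcal J\setminus\mathcal S$. The set $\mathcal S$ does not depend on $n$ for large $n$, and all its elements have $j_2=1$. Every $j\in\mathcal F$ has a component $j_i\ge2$. For large $n$ there is a number $\kappa_*$ such that
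\begin{equation}\label{eq:gap}
\kappa_j<\kappa_*\ \text{ for }j\in\mathcal S,\qquad \kappa_j>\kappa_*\ \text{ for }j\in\mathcal F .
\end{equation}

\subsection{Positive Solutions on Cylinders}

\begin{lemma}\label{lem:positive}
Let $v\ge0$, $v\neq0$, be finitely supported on $\N\times\Lambda'$ or on $\Z\times\Lambda'$. There is exactly one positive solution $u_v$ of $(\cL+v)u=0$ whose layer mean is $1$ on the first layer or, respectively, on all layers to the left of the support of $v$.
\end{lemma}

\begin{proof}
A positive solution satisfies $u(y)\le(2d+\|v\|_\infty)u(x)$ for $y\sim x$. Solve the equation on long finite cylinders with a Neumann condition on the left and a positive constant on the right. After normalization, a subsequence converges to a solution of the required kind.

For any such solution the layer mean is affine on the right of the support. By positivity it dominates all other transverse modes, which must therefore decay exponentially at the infinite ends. Given two solutions, some non-trivial linear combination $f$ of them has slope zero on the right. Summation by parts gives $\sum|\nabla f|^2+\sum vf^2=0$, so $f=0$. The normalization then makes the two solutions equal.
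\end{proof}

The bound on neighboring values gives compactness of positive solutions, and uniqueness identifies their limits. In particular, $u_v$ depends continuously on $v$. We use the same argument for the limits in Section~\ref{sec:finish}, where it also gives uniformity on compact sets of parameters. For $j\in\mathcal J$ put
\[
m_j(v)=\sum_xv(x)u_v(x)e^{-\kappa_jx_1}\phi_j(x').
\]
The function $e^{-\kappa_jx_1}\phi_j$ is harmonic on the full cylinder. On the half-cylinder, Green's identity therefore gives
\begin{equation}\label{eq:moment}
m_j(v)=-(1-e^{-\kappa_j})\,\langle u_v(1,\cdot),\phi_j\rangle .
\end{equation}

\subsection{The Slow Modes}

Call a continuous map from a closed box in $\R^p$ to $\R^p$ \emph{essential} if it has no zero on the boundary and has non-zero Brouwer degree at $0$. Essential maps have zeros, and they remain essential under uniformly small perturbations.

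\begin{lemma}\label{lem:slow}
For large $n$ there is a continuous family of potentials $v_t\ge0$, $v_t\neq0$, indexed by a cube in $\R^{\mathcal S}$, with the following properties. They are supported in a fixed finite subset of $\Z\times B'$, they are invariant under the reflections of $B'$, and on the full cylinder the map $t\mapsto(m_j(v_t))_{j\in\mathcal S}$ is essential.
\end{lemma}

\begin{proof}
Separation of variables gives $u_v=1-\mathcal G(vu_v)$, where
\[
\mathcal G(x,y)=-\frac{(x_1-y_1)_+}{|\Lambda'|}+\int_0^\infty p_\tau^{\Z}(x_1-y_1)\Bigl(p_\tau^{\Lambda'}(x',y')-\frac1{|\Lambda'|}\Bigr)d\tau
\]
and $p_\tau$ denotes the kernel of $e^{-\tau\cL}$. Suppose that $|x_1-y_1|=O(n)$. The first term is $O(n^{2-d})$. So is the integral over $\tau\ge n^2$, because $\cL'$ has a spectral gap of order $n^{-2}$. For $\tau\le n^2$ we use the method of images and the standard bounds for the lattice heat kernel, see \cite{LL}. For each fixed $\delta>0$ this gives
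\begin{equation}\label{eq:green}
\mathcal G(x,y)=\sum_{y^*}\int_0^{n^2}p^{\Z^d}_\tau(x-y^*)\,d\tau+O(n^{2-d}),
\end{equation}
where $y^*$ runs through those mirror images of $y$, including $y$ itself, that lie within $\delta n$ of $x$.

For $d\ge3$ let $\epsilon_n=1$, and let $g$ be the Green function of $\Z^d$. For $d=2$ let $\epsilon_n=2\pi/\log n$ and $g\equiv1$. In both cases $\epsilon_n\int_0^{n^2}p_\tau^{\Z^d}(z)\,d\tau\to g(z)$. For finite $X\subset\Z^d$ and $t>0$ put
\[
C_t(X)=\langle1,(t^{-1}+g_X)^{-1}1\rangle,\qquad g_X=(g(x-y))_{x,y\in X}.
\]
Consider the plate $K=\{z:z_2=0,\ |z|_\infty\le R\}$ and its double $K'=K\cup(K-e_2)$, and define
\[
\sigma(t)=\tfrac12C_t(K')+C_t(K)\cos\pi\theta .
\]
As $t\to0$, $\sigma(t)\sim t|K|(1+\cos\pi\theta)>0$.

We claim that $\sigma(t)<0$ for large $t$, if $R$ is large enough. For $d=2$ this is clear, since both charges tend to $1$. For $d\ge3$ they tend to the capacities of $K'$ and $K$, and the strong Markov property gives
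\[
\operatorname{cap}K\ge\operatorname{cap}K'\cdot\min_{z\in K'}\mathbb P_z(\text{simple random walk hits }K).
\]
The minimum tends to $1$ as $R\to\infty$. Indeed, a walk started at $-e_2$ visits the hyperplane $z_2=0$ infinitely often. By symmetry, each visit lies in a given closed orthant of that hyperplane with probability at least $2^{1-d}$. By the Hewitt--Savage law the walk hits this orthant almost surely. Moreover, each point of $K$ is the apex of an orthant whose part within distance $R$ lies in $K$. This proves the claim.

Fix $R$ and $0<t_-<t_+$ with $\sigma(t_-)>0>\sigma(t_+)$. The functions
\[
A_j(\tau,\eta)=e^{-k_j\tau}\prod_{i\ge3}\cos\frac{\pi j_i\theta}2\,\cos(\pi j_i\eta_i),\qquad j\in\mathcal S,
\]
are linearly independent on $\R\times(0,\theta/2)^{d-2}$, since $\theta$ is irrational. Choose points $(\tau_\alpha,\eta_\alpha)$, $\alpha\in\mathcal S$, for which the matrix $A_j(\tau_\alpha,\eta_\alpha)$ is invertible. For $t\in[t_-,t_+]^{\mathcal S}$, let $v_t$ take the value $\epsilon_nt_\alpha$ on the $2^{d-1}$ translates of $K$ with centers
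\[
x_1=\lfloor n\tau_\alpha\rfloor,\qquad x_2\in\{1,b_2\},\qquad \xi_i=c_i\pm\bigl(\lfloor M_i\eta_{\alpha,i}\rfloor+\tfrac12\bigr)\quad(i\ge3),
\]
and let it vanish elsewhere.

All plates and their mirror images are at mutual distances of order at least $n$, except that each plate at $x_2=1$ is adjacent to its own image at $x_2=0$. By \eqref{eq:green}, the finite linear system $u=1-\mathcal G(v_tu)$ decouples as $n\to\infty$. The sum of $v_tu_{v_t}/\epsilon_n$ over a plate tends to $\frac12C_{t_\alpha}(K')$ if $x_2=1$, and to $C_{t_\alpha}(K)$ if $x_2=b_2$. Consequently, uniformly in $t$,
\[
\epsilon_n^{-1}m_j(v_t)\longrightarrow2^{d-2}\sum_{\alpha\in\mathcal S}A_j(\tau_\alpha,\eta_\alpha)\,\sigma(t_\alpha),\qquad j\in\mathcal S .
\]
The limit is an essential map, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}\label{sec:finish}

Fix a large $n$. The vectors
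\[
\bigl(\gamma_je^{-\kappa_jx_1}\psi_j(x')\bigr)_{j\in\mathcal F},\qquad x\in\N\times B',
\]
generate $\R^{\mathcal F}$ as a convex cone. Otherwise some non-zero linear functional would be non-negative on all of them. But for large $x_1$ its term with the smallest $\kappa_j$ dominates, and that term changes sign on $B'$.

Represent the vectors $\pm e_j$ as non-negative combinations, and symmetrize. This gives a continuous family of potentials $w_s\ge0$, $s\in[-1,1]^{\mathcal F}$, which are supported in a fixed finite subset of $\N\times B'$, are invariant under the reflections of $B'$, and satisfy
\[
\sum_xw_s(x)e^{-\kappa_jx_1}\phi_j(x')=s_j,\qquad j\in\mathcal F .
\]
On the half-cylinder consider
\[
V_{t,s}=e^{-\kappa_*l}w_s+v_t(\cdot-le_1),\qquad l\to\infty .
\]
To the left of the shifted potential $v_t$, the layer mean of $u_{V_{t,s}}$ is $1+O(le^{-\kappa_*l})$. Hence $u_{V_{t,s}}\to1$ and $u_{V_{t,s}}(\cdot+le_1)\to u_{v_t}$ at each site, uniformly in $(t,s)$. By \eqref{eq:gap},
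\[
e^{\kappa_jl}m_j(V_{t,s})\to m_j(v_t)\quad(j\in\mathcal S),\qquad e^{\kappa_*l}m_j(V_{t,s})\to s_j\quad(j\in\mathcal F).
\]
Thus for a fixed large $l$ the map $(t,s)\mapsto(m_j(V_{t,s}))_{j\in\mathcal J}$ is essential.

Finally, take $b_1=L$ and $M_1=2L$ with $L$ large, and let
\[
q(x)=V_{t,s}(x_1,x')+V_{t,s}(L+1-x_1,x').
\]
This potential is non-negative, symmetric and supported in $B$. By \eqref{eq:k}, $0<E\le CL^{-2}$. If the ground state is normalized so that $N_1$ has mean $1$, it therefore converges to $u_{V_{t,s}}$ at each site as $L\to\infty$, uniformly in $(t,s)$. By \eqref{eq:moment}, the map $(t,s)\mapsto(\langle N_1,\phi_j\rangle)_{j\in\mathcal J}$ is essential for large $L$. At any of its zeros $N_1=R_{\{2\}}N_1$, and Lemma~\ref{lem:match}(b) applies. \qed

\section{Potentials of Arbitrary Sign}\label{sec:general}

\subsection{Proof of Theorem~\ref{thm:generic}}

It suffices to treat minimizers. For the potential $\lambda q$, the energy $E$ and the normalized ground state $u$ are real analytic and semialgebraic in $\lambda\in\R$. The condition $E=0$, and each of the finitely many cases of (M1) and (M2), is a system of polynomial equations in $E$ and $u$. Each therefore holds for all $\lambda$ or for only finitely many. Replacing $q$ by $-q$ if necessary, we may assume that $\min q<0$. It is enough to show that all these conditions fail as $\lambda\to+\infty$.

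Put $T=-E$, which is of order $\lambda$. In particular $E\ne0$. Below, $C$ and $\gamma>0$ denote constants independent of $\lambda$. The equation gives
\begin{equation}\label{eq:harnack}
u(y)\le CTu(x)\qquad\text{for }y\sim x .
\end{equation}

Fix a direction, and let $b\le n<M$. Solving the free equation on the layers beyond $n$ by a Neumann series, we get $u_{n+1}=\mathcal Ru_n$ with $\mathcal R(x',y')=O(T^{-1-|x'-y'|_1})$. Hence, by \eqref{eq:harnack},
\begin{equation}\label{eq:decay}
u_{n+1}\le CT^{-1}u_n,\qquad b\le n<M .
\end{equation}
Let $H$ be the operator $\cL+\lambda q-E$ on the slab $[1,b]\times\Lambda'$, with Neumann conditions, and let $\bar u_n=u_{b+1-n}$. Then $Hu$ equals $u_{b+1}-u_b\le0$ on layer $b$ and vanishes elsewhere. Likewise $H\bar u$ equals $u_{b+1}-u_b$ on layer $1$ and vanishes elsewhere. Applying Lemma~\ref{lem:max} to $u-\bar u$ on the first half of the slab, we obtain
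\begin{equation}\label{eq:heavy}
u_1\ge u_b>u_M .
\end{equation}
This holds in every direction, and it excludes (M1). Indeed, for $j\in S$ the sum over $x_j=1$ minus the sum over $x_j=M_j$ is positive for $N_i$ and $F_i$, and $R_S$ reverses its sign.

Suppose now that $N_1=\rho F_1$ along a sequence $\lambda\to\infty$. On the slab in direction $1$ put $h=\bar u/u$. Then
\begin{equation}\label{eq:h}
\sum_{y\sim x}u(y)\bigl(h(y)-h(x)\bigr)=h(x)(Hu)(x)-(H\bar u)(x),
\end{equation}
with the sum taken over neighbors in the slab. The right side vanishes off the layers $1$ and $b$. By the minimum principle and \eqref{eq:heavy}, $h$ takes its minimum $h_*$ on layer $1$. There $h=T^D\eta/\rho$, where
\[
\eta=\frac{u_b}{T^DF}=\frac{P_D(\cL'+T)F}{T^DF}.
\]

Let $x'$ be the far corner of $\Lambda'$ and $z'=x'-e_2$. The inverses of the factors in \eqref{eq:P} have non-negative entries, and keeping only two terms we find
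\[
F(x')\ge(1-o(1))\,T^{-D}\bigl(u_b(x')+T^{-1}u_b(z')\bigr).
\]
By \eqref{eq:decay} in direction $2$, $u_b(z')\ge\gamma Tu_b(x')$. Hence $\min\eta$ stays below a constant less than $1$.

Pass to a subsequence along which all ratios $h(1,x')/h_*$ and $F(z')/(TF(x'))$ converge in $[0,\infty]$. The set $X=\{x':h(1,x')/h_*\to1\}$ is not empty. Every $x'\in X$ has a neighbor $z'$ with $F(z')\ge\gamma TF(x')$. Otherwise \eqref{eq:harnack} would give $F(y')=o(T^{|y'-x'|_1})F(x')$ for all $y'\ne x'$. Then $\eta(x')\to1$, which is impossible for $x'\in X$.

At $x=(1,x')$ the right side of \eqref{eq:h} is at most $u_b(x')=h(x)u(x)$. With $z=(1,z')$, it follows from \eqref{eq:h} and \eqref{eq:harnack} that
\[
u(z)\bigl(h(z)-h_*\bigr)\le h(x)u(x)+CTu(x)\bigl(h(x)-h_*\bigr)=o(T)\,h_*u(x).
\]
Since $N=\rho F$, we have $u(z)\ge\gamma Tu(x)$. Hence $z'\in X$. So from every point of the finite set $X$ we can move to a point of $X$ at which $F$ is strictly larger. This contradiction excludes (M2), and Lemma~\ref{lem:match}(a) applies. \qed

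\subsection{Proof of Proposition~\ref{prop:sign}}

In both parts we take $b_i=1$ for $i\ge2$, so that $B'$ is a single point $o$.

(a) Let $M_i=3$ for $i\ge2$. Let $A(z)$ and $\chi(z)$ be the adjugate and the determinant of $z+\cL'$. Substitute the Laplacian $\cL_\Z$ for $z$, and put $f=A(\cL_\Z)(\delta_0\otimes\delta_o)$. This function on $\Z\times\Lambda'$ is finitely supported and even in $x_1$, and
\[
\cL f=\bigl(\chi(\cL_\Z)\delta_0\bigr)\otimes\delta_o\ne0 .
\]
For small $\epsilon>0$ let $\varphi=1+\epsilon f>0$ and $q=-\cL\varphi/\varphi$. Center $q$ in a box $B$ so long that $f$ vanishes on and beyond its end layers, and take $M_1\ge b_1+2$. The translates of $\varphi$ show that $E_0(a_1e_1)=-2d$ for all $a_1$.

Suppose that $E_0\equiv-2d$. Then the right side of \eqref{eq:shift}, taken in direction $2$ at $a=e_2$, must vanish. As in the proof of Theorem~\ref{thm:extremal}, the ground state is then constant on all three layers. This forces $q=0$, a contradiction.

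(b) Let $M_2,\dots,M_d\ge7$ be distinct primes, let $b_1=2|\Lambda'|$, and let $M_1>b_1$ be arbitrary. Take $q=v\otimes\delta_o$ with $v$ small and even about $c=b_1/2$. Apply Green's identity to $u$ and $\phi_j\cosh\kappa_j(M_1-\xi_1)$. It shows that the derivatives at $v=0$ of $E$ (for $j=0$) and of $\langle N_1,\phi_j\rangle$ (for $j\ne0$) are non-zero multiples of the functionals
\[
v\mapsto\sum_\xi v(\xi)\cosh\kappa_j(\xi-c).
\]
The $\kappa_j$ are distinct, and $\cosh((n+\frac12)\kappa)/\cosh\frac\kappa2$ is a polynomial of degree $n$ in $\cosh\kappa$. So these $|\Lambda'|$ functionals are linearly independent. By the inverse function theorem there is a $v$ for which $N_1$ is constant and $E\ne0$. Lemma~\ref{lem:match}(b) applies. \qed

\section{Concluding Remarks}\label{sec:remarks}

(i) The cells in Theorem~\ref{thm:main}(b) are very long in one direction. We do not know whether $2/3$ is still the exact threshold when $\Lambda$ is required to be a cube.

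(ii) For $q\le0$, Lemma~\ref{lem:cone} excludes (M1) for all boxes. Non-uniqueness could therefore only come from (M2), only outside the range of Theorem~\ref{thm:negative}, and only at finitely many couplings. We have not decided whether this happens.

(iii) The wording of \cite[Conjecture 6.1]{NS} names both spectral edges. The problem posed there is the uniqueness of periodic minimizers, and this is what Theorem~\ref{thm:main}(b) disproves. One may also ask the weaker question of whether $\omega^*$ is the only periodic configuration attaining both edges at once. Corollary~\ref{cor:both} answers it affirmatively up to the ratio $2/3$. A counterexample beyond that ratio would require (M2) for a non-positive potential.

\end{document}
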